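\documentclass{amsart}
\usepackage{amssymb, latexsym}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Dimension bounds and the constant rank conjecture]
{Dimension bounds for subspaces of bilinear forms\\
and a counterexample to the\\ constant rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be an $n$-dimensional vector space over a field $K$, and let $\M$ be a space of bilinear forms on $V$ whose non-zero elements have $r$ different ranks, the largest being $m$. Assume that $|K|\geq m+1$. Gow proved that $\dim\M\leq rn$ when $m\leq\lceil n/2\rceil$, and asked whether the restriction on $m$ is needed. We prove that $\dim\M\leq r\max(n,2m-2r+1)$ for every $m$, which extends the bound $rn$ to the range $m\leq\lceil n/2\rceil+r-1$. The bound $rn$ holds with no restriction on $m$ if all the ranks are odd, or if $K$ is finite and successive ranks differ by at most two. We also show that the restriction cannot be removed in general. Over a suitable field of characteristic zero, derivations of an Albert division algebra yield a $38$-dimensional space of alternating forms of constant rank $24$, with $n=26$. This disproves the conjecture, going back to Beasley and Laffey, that a constant rank $m$ subspace has dimension at most $n$ whenever $|K|\geq m+1$.
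\end{abstract}
\maketitle

\section{Introduction}

\noindent Throughout, $V$ is a vector space of finite dimension $n$ over a field $K$. We write $\Bil(V)$ for the space of bilinear forms on $V\times V$ and $\Alt(V)$ for its subspace of alternating forms. The left and right radicals of a form $f$ are denoted by $\rad_L f$ and $\rad_R f$.

\begin{definition}
For a subspace $\M$ of $\Bil(V)$, we write $\rank(\M)$ for the set of ranks of its non-zero elements. If $\rank(\M)=\{m\}$, we call $\M$ a constant rank $m$ subspace.
\end{definition}

In this introduction, we assume that
\[
\rank(\M)=\{m_1,\dots,m_r\},\qquad m_1<\dots<m_r=m,\qquad |K|\geq m+1.
\]
The main theorem of Gow's paper \cite[Theorem 18]{G3} states that $\dim\M\leq rn$ if $m\leq\lceil n/2\rceil$. Gow leaves open whether this restriction can be weakened, and whether it is needed at all. We show that it can be weakened, and that it cannot be dropped.

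The case $r=1$ has a longer history, for which we follow \cite{G1}. Beasley and Laffey \cite{BL} asserted in 1990 that a constant rank $m$ subspace has dimension at most $n$ whenever $|K|\geq m+1$. Their erratum of 1993 confined the assertion to $n\geq 2m-1$, and the general statement remained a conjecture. Gow proved it for finite fields \cite{G1}, and for symmetric forms in characteristic different from $2$ \cite{G3}. He also obtained the bound $2n$ over finite fields when $\rank(\M)=\{m_1,n\}$ \cite{G2}. Constant rank subspaces of dimension greater than $n$ are known over $\mathbb{F}_2$ \cite{B,Bo}, but they do not satisfy the condition $|K|\geq m+1$. We know of no later improvement of these results for general fields.

Our first result applies to every $m$ and states that
\[
\dim\M\leq r\max(n,\,2m-2r+1).
\]
Hence $\dim\M\leq rn$ whenever $m\leq\lceil n/2\rceil+r-1$. More precisely, it is enough that
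\[
m_j\leq\lceil n/2\rceil+j-1
\]
for those $j$ for which $m_j$ is even and less than $n$. No condition is imposed on the odd ranks. In particular, the constant rank conjecture is true for all odd $m$. See Theorem \ref{main} and its corollaries. A further refinement for infinite fields is given in Theorem \ref{infinite}.

Next, let $K$ be finite. If $m_{j+1}-m_j\leq2$ for $1\leq j<r$, we prove that $\dim\M\leq rn$, whatever the size of $m$. See Theorem \ref{finite}. The case $r=1$ is the theorem of \cite{G1}.

Finally, the constant rank conjecture is false. There is a field $K$ of characteristic zero such that, for $n=26$, the space $\Alt(V)$ contains a constant rank $24$ subspace of dimension $38$. See Theorem \ref{counterexample}. It follows that the bound $rn$ is not valid over all fields under any hypothesis of the form $m\leq cn$ with $c>12/19$ (Corollary \ref{family}).

The upper bounds come from an analysis of the subspaces for which the natural induction on $r$ breaks down. We call these subspaces saturated. We show that each of them contains, at least after an extension of scalars, a subspace of codimension $m$ which is equivalent to a space of alternating forms in $m$ variables (Theorem \ref{structure}). The tools are the identities of Flanders \cite{F} and the duality used in the theory of locally linearly dependent operators, for which see de Seguins Pazzis \cite{dSP}. Alternating forms also arise from these identities in Atkinson's work on extremal spaces of bounded rank \cite{At}.

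The counterexample consists of derivations of an Albert algebra. If the algebra is a division algebra, a derivation of rank less than $24$ has a characteristic polynomial which is a cube. For a quite different Albert algebra, obtained from a grading by $\Z_2^5$, we find $38$ dimensions of derivations that avoid this condition. A generic choice has both properties. Playing different primes against each other in an exceptional group is an idea familiar from Tits's groups with few subgroups; see \cite{GG}.

\section{Basic results on forms of largest rank}

\noindent We begin with the identities of Flanders \cite{F}; see also \cite[Section 2]{dSP}. Part (b) below is Theorem 1 of \cite{G3}. Part (c) is the additional ingredient that we need.

\begin{lemma}\label{flanders}
Let $X$ and $Y$ be finite-dimensional vector spaces over $K$. Let $\N$ be a space of bilinear forms on $X\times Y$ whose largest rank is $m$, where $|K|\geq m+1$. Let $f,g\in\N$, with $\rank f=m$, and let $u\in\rad_Lf$ and $w\in\rad_Rf$.
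\begin{itemize}
\item[(a)] For every extension field $\Omega$ of $K$, the largest rank in $\N\otimes\Omega$ is $m$.
\item[(b)] We have $g(u,w)=0$.
\item[(c)] If $y\in Y$ satisfies $g(\cdot,w)=f(\cdot,y)$, then $g(u,y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A minor of order $m+1$ is a homogeneous polynomial of degree $m+1\leq|K|$ that vanishes at every point of $\N$. It is therefore the zero polynomial, which proves (a).

Choose bases in which $f$ and $g$ have matrices
\[
\begin{pmatrix}I_m&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix}.
\]
By (a), $f+tg$ has rank $m$ over $K(t)$, so that
\[
tA_4-t^2A_3(I_m+tA_1)^{-1}A_2=0.
\]
Hence $A_4=0$ and $A_3A_2=0$. The first equality is (b). For (c), write $u=(0,u')$, $w=(0,w')$ and $y=(y',y'')$. The hypothesis says that $y'=A_2w'$, and so $g(u,y)=(u')^TA_3A_2w'=0$.
\end{proof}

Let $\M$ be a subspace of $\Bil(V)$. As in \cite{G3}, we put
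\[
\M_v^L=\{f\in\M: v\in\rad_Lf\},\qquad \M_v^R=\{f\in\M: v\in\rad_Rf\}
\]
for $v\in V$. Both subspaces have codimension at most $n$ in $\M$. The next lemma iterates an observation made in \cite{G3}.

\begin{lemma}\label{pairs}
Suppose that $|\rank(\M)|\leq r$ and that $|K|$ exceeds every element of $\rank(\M)$. Then there are vectors $u_1,w_1,\dots,u_r,w_r$ in $V$ such that
\[
\M\cap\bigcap_{i=1}^r\bigl(\M_{u_i}^L\cap\M_{w_i}^R\bigr)=0.
\]
\end{lemma}

\begin{proof}
If $\M\neq0$, choose $u_1$ and $w_1$ such that $g(u_1,w_1)\neq0$ for some $g\in\M$. By Lemma \ref{flanders}(b), no form of largest rank in $\M$ lies in $\M_{u_1}^L\cap\M_{w_1}^R$. This subspace thus has at most $r-1$ non-zero ranks, and the lemma follows by induction.
\end{proof}

\begin{definition}
A non-zero subspace $\M$ of $\Bil(V)$ with largest rank $m$ is \emph{saturated} if, for every $v\in V$, each of $\M_v^L$ and $\M_v^R$ contains a form of rank $m$.
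\end{definition}

Taking $v\neq0$, we see that $m<n$ for a saturated subspace.

\begin{lemma}\label{reduction}
Let $\rank(\M)=\{m_1,\dots,m_r\}$, in increasing order. Then either $\dim\M\leq rn$, or there are an index $j$ and a saturated subspace $\N$ of $\M$, with largest rank $m_j$, such that
\[
\dim\M\leq(r-j)n+\dim\N.
\]
\end{lemma}

\begin{proof}
A non-zero subspace that is not saturated contains a subspace of codimension at most $n$ whose largest rank is smaller. Starting from $\M$, we pass to such subspaces for as long as possible. Either we reach $0$ in at most $r$ steps, or we reach a saturated subspace with largest rank $m_j$ in at most $r-j$ steps.
\end{proof}

\section{Saturated subspaces and alternating forms}

\noindent Each vector $v\in V$ defines two bilinear forms on $\M\times V$, namely
\[
\beta_v(h,y)=h(v,y),\qquad \beta'_v(h,x)=h(x,v).
\]
Their left radicals are $\M_v^L$ and $\M_v^R$, respectively. Both forms depend linearly on $v$, so Lemma \ref{flanders} is available for the spaces $\{\beta_v:v\in V\}$ and $\{\beta'_v:v\in V\}$.

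\begin{lemma}\label{threeranks}
Let $\M$ be saturated, with largest rank $m$, and let $|K|\geq m+1$. Then the largest rank of a form $\beta_v$ is $m$, and so is the largest rank of a form $\beta'_v$.
\end{lemma}

\begin{proof}
Given $u\in V$, take $f\in\M_u^L$ of rank $m$. Lemma \ref{flanders}(b) shows that $\rad_Rf\leq\rad_R\beta_u$, and so $\rank\beta_u\leq m$.

Now choose $u$ so that $\rank\beta_u$ is as large as possible, and apply Lemma \ref{flanders}(b) to the space of forms $\beta_v$. Since $f\in\rad_L\beta_u$, we have $f(v,y)=\beta_v(f,y)=0$ for all $v\in V$ and $y\in\rad_R\beta_u$. Thus $\rad_R\beta_u\leq\rad_Rf$, and $\rank\beta_u\geq m$. The argument for $\beta'$ is symmetric.
\end{proof}

\begin{theorem}\label{structure}
Let $\M$ be saturated, with largest rank $m$, and let $|K|\geq m+1$. Let $\Omega$ be an infinite field containing $K$. Then every $u$ in some non-empty Zariski open subset of $V\otimes\Omega$ has the following properties.
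\begin{itemize}
\item[(a)] The subspace $\N=(\M\otimes\Omega)_u^L$ has codimension $m$ in $\M\otimes\Omega$ and contains a form of rank $m$.
\item[(b)] There are an $m$-dimensional space $W$ over $\Omega$, surjective linear maps $\pi,\pi':V\otimes\Omega\to W$, and an injective linear map $g\mapsto\tilde g$ from $\N$ to $\Alt(W)$, such that
\[
g(x,y)=\tilde g(\pi x,\pi'y)
\]
for all $g\in\N$ and all $x,y\in V\otimes\Omega$.
\end{itemize}
In particular, $m$ is even and $\dim\M\leq m(m+1)/2$.
\end{theorem}

\begin{proof}
By Lemma \ref{threeranks} and saturation, there are $u_0\in V$ and $f_0\in\M_{u_0}^L$ with $\rank\beta_{u_0}=\rank f_0=m$. There is a similar pair on the right. We now extend scalars to $\Omega$ and retain the names $\M$ and $V$. By Lemma \ref{flanders}(a), the largest rank is still $m$ in each of the spaces $\M$, $\{\beta_v\}$ and $\{\beta'_v\}$. Call a triple $(f,u,w)$ \emph{regular} if
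\[
f\in\M_u^L\cap\M_w^R,\qquad \rank f=\rank\beta_u=\rank\beta'_w=m.
\]

We first show that all $u$ in a non-empty open set belong to regular triples. We use the following consequence of Cramer's rule. If a matrix depending linearly on a parameter attains its largest rank at a point $p$, then each vector in its kernel at $p$ is the value of a rational function of the parameter, defined at $p$, which takes its values in the kernel.

Thus there is a rational map $f\mapsto u(f)\in\rad_Lf$ with $u(f_0)=u_0$. For $f$ in an open neighbourhood of $f_0$, both $f$ and $\beta_{u(f)}$ have rank $m$. Likewise, there is a rational map $f\mapsto w(f)\in\rad_Rf$ such that $f$ and $\beta'_{w(f)}$ have rank $m$ on a non-empty open subset of $\M$. As $\Omega$ is infinite, the two open sets have a common point $f_1$. Put $u_1=u(f_1)$. Applying Cramer's rule to $\beta_u$, we obtain a rational map $u\mapsto f(u)\in\M_u^L$ with $f(u_1)=f_1$. The triple $(f(u),u,w(f(u)))$ is then regular for all $u$ in an open neighbourhood of $u_1$.

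Now let $(f,u,w)$ be any regular triple and put $\N=\M_u^L$. Property (a) is immediate. Let $B=\rad_Lf$ and $C=\rad_Rf$. Lemma \ref{flanders}(b) gives $C\leq\rad_R\beta_u$, and equality holds because both spaces have dimension $n-m$. The same lemma, applied to the forms $\beta_v$, shows that $C\leq\rad_Rg$ for every $g\in\N$. In particular $\N\leq\M_w^R$, and comparison of codimensions gives $\N=\M_w^R$. By symmetry, $B=\rad_R\beta'_w$ and $B\leq\rad_Lg$ for every $g\in\N$.

Let $W$ be the dual space of $\M/\N$, and define $\pi$ and $\pi'$ by
\[
(\pi x)(h)=h(x,w),\qquad (\pi'y)(h)=h(u,y)\qquad(h\in\M).
\]
These maps are surjective, with kernels $B$ and $C$. Hence each $g\in\N$ determines a unique $\tilde g\in\Bil(W)$ with $g(x,y)=\tilde g(\pi x,\pi'y)$, and $g\mapsto\tilde g$ is linear and injective.

To see that $\tilde g$ is alternating, suppose that $\pi x=\pi'y$. This means that $\beta_x(\cdot,w)=\beta_u(\cdot,y)$. The form $\beta_u$ has largest rank, and its left and right radicals contain $g$ and $w$, respectively. Lemma \ref{flanders}(c) therefore gives $\beta_x(g,y)=0$, that is, $g(x,y)=0$. This proves (b).

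Finally, $\tilde f$ is a non-degenerate alternating form on $W$, so $m$ is even. Moreover, $\dim\M\leq m+\dim\Alt(W)=m(m+1)/2$.
\end{proof}

The following consequence of the theorem holds over $K$ itself, even when $K$ is finite.

\begin{lemma}\label{codimension}
Let $\M$ be saturated, with largest rank $m$, and let $|K|\geq m+1$. Let $1\leq i\leq k\leq m$. Then, for any $v_1,\dots,v_k\in V$, the subspace
\[
\M_{v_1}^L\cap\dots\cap\M_{v_i}^L\cap\M_{v_{i+1}}^R\cap\dots\cap\M_{v_k}^R
\]
has codimension at most $k(2m-k+1)/2$ in $\M$.
\end{lemma}

\begin{proof}
The codimension is the rank of a linear map $\M\to(V^*)^k$ whose matrix depends linearly on $(v_1,\dots,v_k)$. The assertion is therefore the vanishing of certain minors. It suffices to verify it over an infinite field $\Omega$, for $v_1$ in the open set of Theorem \ref{structure} and arbitrary $v_2,\dots,v_k$.

In that case, the intersection consists of those $g\in\N$ for which the radical of $\tilde g$ contains the $k-1$ vectors $\pi v_2,\dots,\pi v_i,\pi'v_{i+1},\dots,\pi'v_k$. Its codimension in $\M\otimes\Omega$ is accordingly at most
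\[
m+\binom m2-\binom{m-k+1}2=\frac{k(2m-k+1)}2.\qedhere
\]
\end{proof}

\begin{theorem}\label{saturated}
Let $\M$ be saturated, with largest rank $m$, and let $|K|\geq m+1$.
\begin{itemize}
\item[(a)] If $|\rank(\M)|\leq r$, then $\dim\M\leq r\max(n,2m-2r+1)$.
\item[(b)] If $K$ is infinite and $\rank(\M)$ contains at most $s$ even integers, where $s\leq m/2$, then $\dim\M\leq s(2m-2s+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $2r\geq m$, Theorem \ref{structure} gives $\dim\M\leq m(m+1)/2\leq rn$, since $m<n$. If $2r<m$, we apply Lemma \ref{codimension} to the $2r$ vectors supplied by Lemma \ref{pairs} and obtain $\dim\M\leq r(2m-2r+1)$. This proves (a).

For (b), take $\Omega=K$ in Theorem \ref{structure}, and let $u$ and $\N=\M_u^L$ be as in that theorem. Every element of $\N$ has even rank. Choose $v$ with $\pi'v\neq0$. Then $\N_v^R$ contains no form of rank $m$, so it has at most $s-1$ non-zero ranks. Lemma \ref{pairs} supplies $2s-2$ further vectors that reduce $\N_v^R$ to $0$. The bound follows from Lemma \ref{codimension} with $k=2s$.
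\end{proof}

\section{Dimension bounds over arbitrary fields}

\noindent We can now prove the extension of Gow's theorem.

\begin{theorem}\label{main}
Let $\M$ be a subspace of $\Bil(V)$ with $\rank(\M)=\{m_1,\dots,m_r\}$, where $m_1<\dots<m_r=m$, and let $|K|\geq m+1$. Then either $\dim\M\leq rn$, or there is an index $j$ such that $m_j$ is even, $m_j<n$, and
\[
\dim\M\leq rn+j(2m_j-2j+1-n).
\]
In particular, $\dim\M\leq rn$ provided that $m_j\leq\lceil n/2\rceil+j-1$ whenever $m_j$ is even and less than $n$.
\end{theorem}

\begin{proof}
Suppose that $\dim\M>rn$, and let $j$ and $\N$ be given by Lemma \ref{reduction}. Since $\N$ is saturated, $m_j<n$, and $m_j$ is even by Theorem \ref{structure}. As $|\rank(\N)|\leq j$, Theorem \ref{saturated}(a) gives
\[
\dim\M\leq(r-j)n+j\max(n,2m_j-2j+1).
\]
The maximum cannot equal $n$, and the first assertion follows. The second holds because $2m_j-2j+1\leq n$ is equivalent to $m_j\leq\lceil n/2\rceil+j-1$.
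\end{proof}

The proof only requires $|K|$ to exceed those ranks that are less than $n$. It therefore also covers the case $\rank(\M)=\{n/2,n\}$ treated separately at the end of \cite{G3}.

\begin{corollary}\label{simple}
Under the hypotheses of Theorem \ref{main}, we have
\[
\dim\M\leq r\max(n,\,2m-2r+1).
\]
Hence $\dim\M\leq rn$ if $m\leq\lceil n/2\rceil+r-1$.
\end{corollary}

\begin{proof}
We have $j\leq r$ and $m_j-j\leq m-r$ for every $j$.
\end{proof}

\begin{corollary}\label{odd}
Under the hypotheses of Theorem \ref{main}, if all the ranks less than $n$ are odd, then $\dim\M\leq rn$. In particular, if $m$ is odd and $|K|\geq m+1$, a constant rank $m$ subspace has dimension at most $n$.
\end{corollary}

\bigskip
\noindent{\bf Example 1.}
Let $n=2r+1$ and $\M=\Alt(V)$. The non-zero ranks are $2,4,\dots,2r$, and $\dim\M=rn$. Here $m=\lceil n/2\rceil+r-1$, so the bound is attained at the upper end of the range in Corollary \ref{simple}. For $r\geq2$, this value of $m$ lies outside the range of \cite{G3}.
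\bigskip

Over an infinite field, the presence of odd ranks allows the even ranks to be larger.

\begin{theorem}\label{infinite}
Let $K$ be infinite and let $\rank(\M)=\{m_1,\dots,m_r\}$, in increasing order. Let $s_j$ be the number of even integers among $m_1,\dots,m_j$. Suppose that
\[
s_j(2m_j-2s_j+1)\leq jn
\]
whenever $m_j$ is even and less than $n$. Then $\dim\M\leq rn$. In particular, this bound holds if $s_j\leq j/2$ for every $j$.
\end{theorem}

\begin{proof}
Let $\N$ be a saturated subspace of $\M$ with largest rank $m_j$. Then $m_j$ is even and less than $n$, and $s_j\leq m_j/2$. Theorem \ref{saturated}(b) gives $\dim\N\leq jn$, and Lemma \ref{reduction} completes the proof. For the last assertion, note that $2m_j-2s_j+1\leq2n$ when $m_j<n$.
\end{proof}

\section{Dimension bounds over finite fields}

\noindent Gow's proof of the constant rank bound in \cite{G1} counts pairs consisting of a form and a vector in its radical, and then compares powers of $q$. Lemma \ref{codimension} allows us to count with several vectors at once. We combine the resulting congruences by means of a polynomial that vanishes at the possible orders of the radicals, as in Ward's bound for divisible codes \cite{W}.

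\begin{theorem}\label{finite}
Let $K=\mathbb{F}_q$ and let $\rank(\M)=\{m_1,\dots,m_r\}$, where $m_1<\dots<m_r=m$ and $q\geq m+1$. If $m_{j+1}-m_j\leq2$ for $1\leq j<r$, then $\dim\M\leq rn$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, it suffices to show that a saturated subspace with largest rank $m_j$, whose non-zero ranks lie in $\{m_1,\dots,m_j\}$, has dimension at most $jn$. Changing notation, we assume that $\M$ is saturated, with largest rank $m=m_r$, and that $\rank(\M)\subseteq\{m_1,\dots,m_r\}$. Suppose that $d=\dim\M>rn$. Since $d\leq m(m+1)/2$ and $m<n$, we have $2r<m$.

For $0\leq k\leq r$, put
\[
S_k=\sum_{f\in\M}q^{k(n-\rank f)}.
\]
This is the number of tuples $(f,u_1,\dots,u_k)$ with $f\in\M$ and all $u_l\in\rad_Lf$. We group these tuples according to the span $U$ of $u_1,\dots,u_k$. If $\dim U=i$, the number of $k$-tuples spanning $U$ is $\prod_{l=0}^{i-1}(q^k-q^l)$, which is divisible by $q^{i(i-1)/2}$. By Lemma \ref{codimension}, the forms $f\in\M$ with $U\leq\rad_Lf$ make up a subspace of dimension at least $d-i(2m-i+1)/2$. The contribution of $U$ is thus divisible by $q^{d-i(m-i+1)}$. Since $i(m-i+1)$ increases with $i$ for $i\leq m/2$, we deduce that
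\[
q^{d-k(m-k+1)}\ \text{ divides }\ S_k.
\]

Now let
\[
P(z)=\prod_{j=1}^r(z-q^{n-m_j})=\sum_{k=0}^ra_kz^k,\qquad \kappa=\sum_{j=1}^r(n-m_j).
\]
As $P(q^{n-\rank f})=0$ for each non-zero $f\in\M$, we have
\begin{equation}\label{count}
\sum_{k=0}^ra_kS_k=P(q^n)=q^\kappa\prod_{j=1}^r(q^{m_j}-1).
\end{equation}
The coefficient $a_k$ is divisible by $q$ raised to the power $\sum_{j>k}(n-m_j)$. Hence $a_kS_k$ is divisible by $q^{\kappa+d-e_k}$, where
\[
e_k=k(m-k+1)+\sum_{j=1}^k(n-m_j).
\]
Our hypothesis gives $m_j\geq m-2(r-j)$. Since $2k\leq n$, it follows that
\[
e_k\leq kn+2k(r-k)\leq rn<d.
\]
Thus $q^{\kappa+1}$ divides the left side of \eqref{count} but not the right side, a contradiction.
\end{proof}

The bound is optimal. For $n$ odd and $1\leq r\leq(n-1)/2$, Delsarte and Goethals \cite{DG} construct a subspace of $\Alt(V)$ of dimension $rn$ whose non-zero ranks are $n-2r+1,n-2r+3,\dots,n-1$.

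\section{Derivations of Albert algebras}

\noindent In the rest of the paper, fields contain $\C$ unless otherwise stated. We begin with the standard facts that we need; see \cite[Chapter IX]{J} and \cite[Chapter IX]{KMRT}.

The complex octonions have an orthonormal basis $e_g$, $g\in\Z_2^3$, with $e_ge_h=\pm e_{g+h}$. Let $\A$ be the $27$-dimensional Jordan algebra of hermitian $3\times3$ matrices over these octonions. We have
\[
\A=\C E_1\oplus\C E_2\oplus\C E_3\oplus\A_1\oplus\A_2\oplus\A_3.
\]
Here the $E_i$ are the diagonal idempotents, and $\A_i$ is the copy of the octonions in position $(i+1,i+2)$, with indices read modulo $3$. We write $\iota_i(e)$ for the element of $\A_i$ corresponding to an octonion $e$, and $\langle\ ,\ \rangle$ for the inner product on $\A_i$. For $a,a'\in\A_i$ and $b\in\A_j$, where $j\neq i$, the Jordan product satisfies
\begin{equation}\label{peirce}
E_ia=0,\quad E_ja=\tfrac12a,\quad aa'=\langle a,a'\rangle(E_{i+1}+E_{i+2}),\quad a(ab)=\tfrac14\langle a,a\rangle b,
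\end{equation}
and $ab$ lies in the third of the spaces $\A_1,\A_2,\A_3$. Let $L_x$ denote multiplication by $x$. The following statements also hold over any algebraically closed extension of $\C$.

\begin{itemize}
\item[(A1)] The Lie algebra $\g=\Der\A$ is simple of type $F_4$ and has dimension $52$. It is the direct sum of the subalgebra $\mathfrak d$ that annihilates $E_1,E_2,E_3$ and the three $8$-dimensional spaces $\{[L_a,L_{E_{i+1}}]:a\in\A_i\}$. The subalgebra $\mathfrak d$ preserves each $\A_i$, and restriction to $\A_1$ maps it isomorphically onto $\mathfrak{so}(\A_1)$.
\item[(A2)] Every Cartan subalgebra of $\g$ is conjugate, under an automorphism of $\A$, to a Cartan subalgebra of $\mathfrak d$. On the latter there are coordinates $x_1,\dots,x_4$ such that the weights on $\A_1$ are the eight functions $\pm x_l$, and the weights on $\A_2\oplus\A_3$ are the sixteen functions $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$.
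\end{itemize}

An \emph{Albert algebra} over a field $F$ is an $F$-algebra $J$ that becomes isomorphic to $\A\otimes\overline F$ over the algebraic closure $\overline F$. Its trace form $T$ is a non-degenerate symmetric bilinear form with $T(1,1)=3$. Every derivation of $J$ annihilates $1$ and is skew with respect to $T$.

We call $J$ a \emph{division algebra} if the operator $U_x=2L_x^2-L_{x^2}$ is invertible for every non-zero $x\in J$. Such an algebra has no idempotent $e$ other than $0$ and $1$, because $U_e(1-e)=0$.

\begin{itemize}
\item[(A3)] There is an Albert division algebra over the rational function field $\C(x,y,z)$.
\end{itemize}
Indeed, Tits's first construction gives a division algebra when it is applied to a central division algebra of degree $3$ and a scalar that is not a reduced norm \cite[Section 39]{KMRT}. We may take the symbol algebra $(x,y)_3$ and the scalar $z$.

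\begin{definition}
An endomorphism $D$ of a $27$-dimensional vector space is \emph{special} if its characteristic polynomial $\chi_D(t)$ is the cube of a polynomial.
\end{definition}

There is a unique monic polynomial $p$ of degree $9$ such that $\chi_D-p^3$ has degree less than $18$. Its coefficients are obtained successively from those of $\chi_D$, using only division by $3$. Consequently $D$ is special if and only if the coefficients of $\chi_D-p^3$ vanish, and these coefficients are homogeneous polynomials over $\mathbb{Q}$ in the matrix entries of $D$. We denote them by $\Delta_i(D)$, where $10\leq i\leq27$ and $\Delta_i$ has degree $i$.

\begin{lemma}\label{division}
Let $J$ be an Albert division algebra over $F$, and let $D$ be a derivation of $J$ that is not special. Then $D$ has rank $24$.
\end{lemma}

\begin{proof}
By (A2), semisimple derivations have rank at most $24$. They are Zariski dense in $\g\otimes\overline F$, so every derivation has rank at most $24$.

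Suppose that $\rank D<24$. The semisimple part of $D$ is a derivation of $J$ with the same characteristic polynomial and no larger rank, so we may assume that $D$ is semisimple. Then $D$ lies in a Cartan subalgebra $\mathfrak t$ of $\Der J$. Identify $J\otimes\overline F$ with $\A\otimes\overline F$ in such a way that $\mathfrak t\leq\mathfrak d\otimes\overline F$.

The subalgebra annihilated by $\mathfrak t$ is spanned by $E_1,E_2,E_3$. It is stable under the Galois group of $\overline F/F$, which acts on $J\otimes\overline F$ through the second factor. The Galois group therefore permutes the $E_i$. It fixes none of them, as $J$ is a division algebra, and so it permutes them transitively. It follows that it also permutes the spaces $\A_i\otimes\overline F$ transitively. This action commutes with $D$.

Since $\rank D<24$, the operator $D$ is singular on one of these three spaces, and hence on all of them. Let $x_1,\dots,x_4$ be the coordinates of $D$ given by (A2). After permuting them and changing signs, we may assume that
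\[
x_4=0,\qquad x_1+x_2+x_3=0.
\]
The sixteen numbers $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$ then consist of two copies of the list $0,0,\pm x_1,\pm x_2,\pm x_3$. Hence
\[
\chi_D(t)=\bigl(t^3(t^2-x_1^2)(t^2-x_2^2)(t^2-x_3^2)\bigr)^3,
\]
contrary to the assumption that $D$ is not special.
\end{proof}

To avoid special derivations, we use the well known grading of $\A$ by the group $\Gamma=\Z_2^2\times\Z_2^3$; see \cite{DM,EK}. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the non-zero elements of $\Z_2^2$. Give each $E_i$ degree $0$ and give $\iota_i(e_g)$ degree $(\epsilon_i,g)$. We denote the homogeneous components of $\A$ by $\A^\gamma$, and those of the induced grading of $\g$ by $\g^\gamma$.

\begin{lemma}\label{graded}
There are subspaces $P^\gamma\leq\g^\gamma$, for $\gamma\in\Gamma$, whose dimensions have sum $38$, such that no non-zero element of any $P^\gamma$ is special.
\end{lemma}

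\begin{proof}
By (A1), each of the $24$ components of degree $(\epsilon_i,g)$ is spanned by the derivation $D=[L_a,L_{E_{i+1}}]$, where $a=\iota_i(e_g)$. Take $i=1$, the other cases being the same. Using \eqref{peirce}, we find that $D$ annihilates $E_1$, $E_2+E_3$ and the orthogonal complement of $a$ in $\A_1$, and that
\[
D(E_2-E_3)=\tfrac12a,\qquad D(a)=-\tfrac12(E_2-E_3).
\]
Moreover, $D(b)=-\frac12ab$ for $b\in\A_2$ and $D(b)=\frac12ab$ for $b\in\A_3$, so that $D^2=-\frac1{16}$ on $\A_2\oplus\A_3$. Thus $t^2+\frac14$ divides $\chi_D$ exactly once, and $D$ is not special. For these degrees we take $P^\gamma=\g^\gamma$.

The components of degree $(0,g)$ make up $\mathfrak d\cong\mathfrak{so}(\A_1)$. For $g\neq0$, the component of degree $(0,g)$ corresponds to the span of the infinitesimal rotations of the four mutually orthogonal planes spanned by the pairs $\iota_1(e_h),\iota_1(e_{h+g})$. It is therefore a Cartan subalgebra $\mathfrak t$ of $\mathfrak d$. These seven components fill $\mathfrak d$, and we put $P^0=0$.

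Consider the finitely many hyperplanes of $\mathfrak t$ on which two distinct weights of $\A$ agree. Suppose that a non-zero $D\in\mathfrak t$ lies in at most one of them. The weights that take a given value at $D$ then lie on an affine line in the real span of the weights. By (A2), the non-zero weights have multiplicity one and lie on a sphere. Hence each non-zero eigenvalue of $D$ has multiplicity at most $2$. Since $D$ has a non-zero eigenvalue, it is not special.

The special elements of $\mathfrak t$ are thus contained in a finite union of subspaces of codimension $2$. We choose for $P^{(0,g)}$ a two-dimensional subspace that meets each of them trivially. The total dimension is $24+7\cdot2=38$.
\end{proof}

The next step is the leading term argument commonly used to prove that generic quadratic forms are anisotropic.

\begin{lemma}\label{twisted}
Over $F=\C(t_1,\dots,t_5)$ there are an Albert algebra $J'$ and a $38$-dimensional subspace of $\Der J'$ that contains no non-zero special element.
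\end{lemma}

\begin{proof}
Let $E=\C(s_1,\dots,s_5)$, where $s_l^2=t_l$. Identify $\Gamma$ with $\{0,1\}^5$, and write $s^\gamma$ for the corresponding monomial, so that $E=\bigoplus_\gamma Fs^\gamma$. Put
\[
J'=\bigoplus_{\gamma\in\Gamma}\A^\gamma\otimes Fs^\gamma,\qquad
P=\bigoplus_{\gamma\in\Gamma}P^\gamma\otimes Fs^\gamma.
\]
Then $J'$ is an $F$-subalgebra of $\A\otimes E$ with $J'\otimes_FE=\A\otimes E$, so it is an Albert algebra over $F$. The space $P$ is a $38$-dimensional $F$-space of derivations of $J'$.

Suppose that $D\in P$ is non-zero and special. After clearing denominators, we have $D=\sum_\nu D_\nu s^\nu$, a polynomial in $s_1,\dots,s_5$ in which each coefficient $D_\nu$ lies in the subspace $P^\gamma$ with $\gamma\equiv\nu\pmod2$. Let $s^\mu$ be its leading monomial in the lexicographic order. We may compute $\Delta_i(D)$ in a basis of $\A$. The coefficient of $s^{i\mu}$ in $\Delta_i(D)$ is then $\Delta_i(D_\mu)$, and so $\Delta_i(D_\mu)=0$ for every $i$. Hence $D_\mu$ is special, contradicting Lemma \ref{graded}.
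\end{proof}

\section{Constant rank subspaces of dimension greater than $n$}

\noindent The algebra $J'$ is not a division algebra, since it contains the idempotents $E_i$. We combine the conclusions of the previous section by means of the following standard specialization principle, a form of the lemma of Lang and Nishimura \cite{L,N}.

\begin{lemma}\label{specialization}
Let $S$ be a smooth irreducible complex variety with function field $K$. Consider a finite system of homogeneous polynomial equations whose coefficients are regular functions on $S$. If the system has a non-zero solution over $K$, then its specialization at any point of $S(F)$, for any field $F\supseteq\C$, has a non-zero solution over $F$.
\end{lemma}

\begin{proof}
A point of $S(F)$ determines a regular local ring $R$ of $S$, with field of fractions $K$, and an embedding of the residue field of $R$ into $F$. It suffices to show that a homogeneous system over a regular local ring $R$ has a non-zero solution over the residue field if it has one over the field of fractions.

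We use induction on $\dim R$, the case $\dim R=0$ being trivial. Let $z$ belong to a regular system of parameters of $R$. Then $R/zR$ is a regular local ring of smaller dimension, and its field of fractions is the residue field of the discrete valuation ring $R_{(z)}$. Scale the solution so that its coordinates lie in $R_{(z)}$ and one of them is a unit. Reduction modulo $z$ gives a non-zero solution over the field of fractions of $R/zR$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{counterexample}
There is a finitely generated extension field $K$ of $\C$ with the following property. If $V$ is a vector space of dimension $26$ over $K$, then $\Alt(V)$ contains a constant rank $24$ subspace of dimension $38$.
\end{theorem}

\begin{proof}
The group $\mathrm{GL}_{27}(\C)$ acts on the space of multiplication tables on $\C^{27}$. Let $S_0$ be the orbit of a multiplication table of $\A$. It is a smooth irreducible variety, and for each field $F\supseteq\C$ its $F$-points are the Albert algebra structures on $F^{27}$. Let $S_1$ be the affine space of $14$-tuples of linear functionals on $27\times27$ matrices. Put $S=S_0\times S_1$, and let $K$ be the function field of $S$. The generic point of $S$ provides an Albert algebra $J$ over $K$ and linear functionals $\lambda_1,\dots,\lambda_{14}$ on the endomorphisms of $J$.

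We claim first that $J$ is a division algebra. The equation $\det U_x=0$ is homogeneous in $x$, and its coefficients are regular on $S$. By (A3), there is a point of $S$ over $\C(x,y,z)$ at which it has no non-zero solution. By Lemma \ref{specialization}, it has no non-zero solution over $K$.

Next, let
\[
\mathcal D=\{D\in\Der J:\lambda_1(D)=\dots=\lambda_{14}(D)=0\}.
\]
Then $\dim\mathcal D\geq52-14=38$. The special elements of $\mathcal D$ are the solutions of a homogeneous system in the entries of $D$, with coefficients regular on $S$. This system consists of the linear equations saying that $D$ is a derivation, the equations $\lambda_l(D)=0$, and the equations $\Delta_i(D)=0$.

The subspace in Lemma \ref{twisted} has codimension $14$ in $\Der J'$, so it is cut out of $\Der J'$ by $14$ linear functionals. Together with $J'$ and a choice of basis, these functionals define a point of $S$ over $\C(t_1,\dots,t_5)$ at which the system has no non-zero solution. By Lemma \ref{specialization}, $\mathcal D$ contains no non-zero special element. Lemma \ref{division} now shows that every non-zero element of $\mathcal D$ has rank $24$.

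Finally, let $V$ be the orthogonal complement of $1$ in $J$ with respect to the trace form $T$. Then $\dim V=26$ and $J=K1\oplus V$. For $D\in\mathcal D$, the form $T(Dx,y)$ on $J$ is alternating, has the same rank as $D$, and has $1$ in its radical. Its restriction $f_D$ to $V\times V$ therefore has the same rank as $D$. The forms $f_D$, for $D$ in any $38$-dimensional subspace of $\mathcal D$, make up the required subspace of $\Alt(V)$.
\end{proof}

A basis of this subspace involves only finitely many elements of $K$, and the constant rank property passes to any subfield containing them. The conjecture thus also fails over a finitely generated extension of $\mathbb{Q}$. Restriction of scalars gives counterexamples of arbitrarily large rank.

\begin{corollary}\label{family}
There is a field of characteristic zero over which, for every $k\geq1$ and every $n\geq26k$, the space $\Alt(V)$ contains a constant rank $24k$ subspace of dimension $38k$. Consequently, for no constant $c>12/19$ does the hypothesis $m\leq cn$ imply the bound $\dim\M\leq rn$ over all infinite fields.
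\end{corollary}

\begin{proof}
Let $\M$ and $K$ be given by Theorem \ref{counterexample}, and let $L=K(z)$. Every element of $\M\otimes L$ has rank at most $24$, by Lemma \ref{flanders}(a). A non-zero element can be scaled to be a polynomial in $z$ with non-zero constant term, so it has rank at least $24$.

The field $L$ is a separable extension of degree $k$ of $K(z^k)$. Composing the forms of $\M\otimes L$ with the trace from $L$ to $K(z^k)$ multiplies all ranks and dimensions by $k$. Since $K(z^k)\cong L$, we obtain the required subspace over $L$ when $n=26k$. For larger $n$, we enlarge the radicals by a common direct summand. For the last assertion, take $n=38k-1$ and let $k$ tend to infinity.
\end{proof}

Several questions remain open. The supremum of the constants $c$ for which $m\leq cn$ implies $\dim\M\leq rn$ over all infinite fields lies between $1/2$ and $12/19$, and we have not determined it. Our counterexamples all have $r=1$ and characteristic zero. We do not know whether the bound $rn$ can fail for $r\geq2$, or whether the condition on successive ranks in Theorem \ref{finite} can be omitted.

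\end{document}
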